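\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eop}{\hfill$\Box$\par\bigskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{Multiplicative relations among the shifts of an algebraic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
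\label{sec:intro}

Let $\alpha$ be an algebraic number of degree $d\geq 2$ and consider the sequence $\alpha+1,\alpha+2,\ldots$. In his work on the zeros of the Hurwitz zeta function, Cassels \cite{Ca} showed that more than half of the terms in suitable segments of this sequence have a prime ideal factor of their own. The question whether the sequence is nevertheless always multiplicatively dependent goes back to that paper. Drungilas and Dubickas \cite{DD} proved that it is for $d=2$. For $d=3$ they proved dependence if $\alpha$ may be shifted by arbitrary rational numbers, and they asked about higher degrees. Andersson \cite{An} showed that an affirmative answer in all degrees would follow from the conjectural asymptotics for smooth values of polynomials (see \cite{Ma}).

In this paper we prove without any conjecture that the answer is affirmative for almost all algebraic integers of each degree. The same holds for almost all integers of each fixed number field. We also determine the number of relations. If $r(\alpha,H)$ is the rank of the group of multiplicative relations among $\alpha+1,\ldots,\alpha+H$, then
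\begin{equation}
\label{eqn:main}
r(\alpha,H)=(\rho(d)+o(1))\,H
\end{equation}
for almost all $\alpha$ whose conjugates have absolute value at most $H$. Here $\rho$ is Dickman's function, which is everywhere positive. For rational shifts we settle the first case left open in \cite{DD}: the rational shifts of {\it every} quartic number are multiplicatively dependent.

These results fall short of a complete answer. They do not decide the question for a prescribed $\alpha$ of degree $\geq 3$ with integral shifts, or of degree $\geq 5$ with rational shifts.\\

Let us explain how the proofs go. Up to an error $O(H/\log H)$, the rank $r(\alpha,H)$ is the number of $n\leq H$ such that the norm of $\alpha+n$ has no prime factor greater than $H$. This is recalled in section \ref{sec:relations}. The passage from smooth values to relations is familiar from factoring algorithms and is also the basis of \cite{An}.

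For a fixed number field $K$ we therefore have to count the smooth elements of $\cO_K$ on almost every line parallel to $\Z$. In section \ref{sec:smooth} we show that smooth elements are evenly distributed in residue classes and convex bodies. The main step, carried out in section \ref{sec:lines}, is to pass from convex bodies to lines. Multiplication by a small prime element preserves smoothness but changes the direction of a line. A function cannot correlate with lines of many different directions unless it is biased on some residue class in some convex body. This use of Tur\'an's inequality followed by the Cauchy--Schwarz inequality is due to Daboussi and K\'atai \cite{Ka}; in number fields it appears in \cite{FH}. Formula (\ref{eqn:main}) for a fixed field is Theorem \ref{theorem:field}.

In section \ref{sec:constant} the field varies. We fix all coefficients of the minimal polynomial except the last, and prove (\ref{eqn:main}) for almost every value of the constant term by Weyl's inequality (Theorem \ref{theorem:constant}). This covers in particular almost all radicals $c^{1/d}$. For related results on the values of random polynomials see \cite{BST}.

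Quartic numbers are treated in section \ref{sec:quartic}. There are about $H^2$ rational shifts of height at most $H$, so one needs shifts whose prime factors have norm not much larger than $H^2$. The general results of \cite{BBDT} on binary forms give the bound $H^{2+\epsilon}$, which is too large by a power of $H$. We construct shifts with three prescribed prime factors and the bound $O(H^2)$. Then we show that either there are more such shifts than there are primes below this bound, or many of them are smoother than the construction requires. In both cases relations exist (Theorem \ref{theorem:quartic}).

\bigskip
\noindent{\bf Notation.}

For a number field $K$ of degree $d$ we write $\cO$ for its ring of integers and $K_{\R}=K\otimes\R$. For $x\in K_{\R}$ we let $|x|$ be the maximum of $|\sigma(x)|$ over the complex embeddings $\sigma$ of $K$. We write $N\fa$ for the norm of an ideal $\fa$ and $N\gamma$ for the absolute value of the norm of $\gamma\in K$. Volume on $K_{\R}$ is normalised so that $\cO$ has covolume $1$.

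We use Landau's prime ideal theorem \cite{La}: each ideal class of $K$ contains asymptotically $x/(h\log x)$ prime ideals of norm $\leq x$, where $h$ is the class number. The number of rational primes $\leq x$ is $\pi(x)$.

Dickman's function $\rho$ is the continuous function with $\rho(u)=1$ for $0\leq u\leq 1$ and $u\rho'(u)=-\rho(u-1)$ for $u>1$.

We put $e(t)=\exp(2\pi i t)$ and let $\|t\|$ be the distance from $t$ to $\Z$. The letter $H$ denotes a positive integer tending to infinity.

\section{Relations and smooth values}
\label{sec:relations}

Let $\alpha$ be an irrational algebraic number and $A\subset\Q$ a finite set. We denote by $r(\alpha,A)$ the rank of the group
\[
\Big\{(m_a)\in\Z^A \;\Big|\; \prod_{a\in A}(\alpha+a)^{m_a}=1\Big\},
\]
and we abbreviate $r(\alpha,\{1,\ldots,H\})$ to $r(\alpha,H)$.

Let $K$ be a number field of degree $d$ containing $\alpha$ and let $S$ be a finite set of prime ideals. The group of $S$-units has rank at most $\#S+d$. Hence
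\begin{equation}
\label{eqn:sunits}
r(\alpha,A)\geq \#\{a\in A\mid \alpha+a \mbox{ is an $S$-unit}\}-\#S-d.
\end{equation}

\begin{definition}
\label{definition:smooth}
Let $y\geq 2$. A prime ideal of $K$ is called $y$-large if it lies over a rational prime $p>y$. An element of $K^*$ is called $y$-smooth if its valuation at every $y$-large prime is zero.
\end{definition}

Thus a nonzero algebraic integer is $y$-smooth if and only if its norm has no prime factor greater than $y$. Let $\Psi(\alpha,H)$ be the number of $n\in\{1,\ldots,H\}$ such that $\alpha+n$ is $H$-smooth.

\begin{lemma}
\label{lemma:rank}
For $\alpha\in\cO-\Z$ we have
\[
\Psi(\alpha,H)-d\,(\pi(H)+1)\leq r(\alpha,H)\leq\Psi(\alpha,H).
\]
\end{lemma}

{\em Proof.} The first inequality is (\ref{eqn:sunits}) for the set of primes which are not $H$-large. For the second, suppose that an $H$-large prime $\fp$ divides $\alpha+n$. If $m\neq n$ lies in $\{1,\ldots,H\}$, then $m-n$ is prime to $\fp$, and so is $\alpha+m$. Therefore the exponent of $\alpha+n$ is zero in every relation. \eop

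\section{Smooth integers in residue classes and convex bodies}
\label{sec:smooth}

In this section $K$ is any number field, of degree $d\geq 1$. We fix a real number $u\geq 1$, let $y$ tend to infinity and define $T$ by $T^d=y^u$. Let $g:\cO\to\R$ be given by $g(0)=0$ and, for $\gamma\neq 0$, by
\begin{equation}
\label{eqn:g}
g(\gamma)=\left\{\begin{array}{ll}
1-\rho(u) & \mbox{if $\gamma$ is $y$-smooth},\\
-\rho(u) & \mbox{otherwise}.
\end{array}\right.
\end{equation}
We will need two cases: an arbitrary field with $u=d$, and the field $\Q$ with arbitrary $u$.

\begin{proposition}
\label{proposition:cells}
Let $q$ be a positive integer, $C$ a coset of $q\cO$ in $\cO$ and $\Omega\subset K_{\R}$ a bounded convex set. Then
\[
\sum_{\gamma\in C\cap T\Omega} g(\gamma)=o(T^d).
\]
\end{proposition}

{\em Proof.} We use the two standard estimates collected in the appendix. Let $\cD_y$ be the set of squarefree products of $y$-large primes, including the unit ideal. By inclusion and exclusion, the number of $y$-smooth elements of $C\cap T\Omega$ is
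\begin{equation}
\label{eqn:sieve}
\sum_{\fd\in\cD_y}\mu(\fd)\,\#\{\gamma\in\fd\cap C\cap T\Omega\mid\gamma\neq 0\}.
\end{equation}
We may assume $y>q$, so that $\fd\cap C$ is a coset of $q\fd$. Put $V={\rm vol}(\Omega)q^{-d}$ and fix $0<\eta<1$.

Consider first the terms with $N\fd\leq y^{u-\eta}$. For these $T^d/N\fd\geq y^{\eta}$. By Lemma \ref{lemma:lattice}(a) the cardinality in (\ref{eqn:sieve}) is $(V+O(y^{-\eta/d}))\,T^d/N\fd$. By Lemma \ref{lemma:mertens} these terms contribute
\[
(V\rho(u-\eta)+o(1))\,T^d.
\]
For large $y$ the terms with $N\fd>y^{u+\eta}$ vanish, since elements of $T\Omega$ have norm $O(y^u)$. By Lemma \ref{lemma:lattice}(b) and Lemma \ref{lemma:mertens} the remaining terms contribute
\[
O\big((\rho_{+}(u+\eta)-\rho_{+}(u-\eta)+o(1))\,T^d\big),
\]
with an implied constant independent of $\eta$. The functions $\rho$ and $\rho_+$ are continuous and $\eta$ is arbitrary, so (\ref{eqn:sieve}) equals $(V\rho(u)+o(1))T^d$. As $C\cap T\Omega$ has $(V+o(1))T^d$ elements, the assertion follows. \eop

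\begin{coro}
\label{coro:major}
Let $R>0$, let $\theta_0:\cO\to\Q/\Z$ be a homomorphism and let $\Xi$ be a compact set of linear forms $K_{\R}\to\R$. Then
\[
\sum_{\gamma\in\cO,\;|\gamma|\leq RT} g(\gamma)\,e\big(\theta_0(\gamma)+\xi(\gamma)/T\big)=o(T^d)
\]
uniformly for $\xi\in\Xi$.
\end{coro}

{\em Proof.} Choose $q\geq 1$ with $q\theta_0=0$. Given $\epsilon>0$, partition the ball $|x|\leq R$ into finitely many convex sets $\Omega$ of diameter at most $\epsilon$. On each set $C\cap T\Omega$ the exponential is constant up to $O(\epsilon)$, uniformly in $\xi$. By Proposition \ref{proposition:cells} the sum is $O(\epsilon T^d)+o(T^d)$. \eop

\section{Shifts of the integers of a fixed number field}
\label{sec:lines}

Throughout this section $K$ has degree $d\geq 2$, and $g$ is the function (\ref{eqn:g}) for $u=d$ and $y=T=H$. Implied constants depend only on $K$ unless indicated by a subscript.

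We begin with some preparations. Let $\widehat{\cO}={\rm Hom}(\cO,\R/\Z)$, a torus of dimension $d$, with Haar measure of total mass $1$. For a function $F$ of finite support on $\cO$ we put $\widehat{F}(\theta)=\sum_\gamma F(\gamma)e(\theta(\gamma))$.

For each principal prime ideal we choose one generator $\varpi$. By Dirichlet's unit theorem there is a constant $c=c(K)$ for which we can arrange that
\[
c^{-1}(N\varpi)^{1/d}\leq|\sigma(\varpi)|\leq c\,(N\varpi)^{1/d}\qquad\mbox{for all $\sigma$}.
\]
Let $P_j$ be the set of these generators with $2^j<N\varpi\leq 2^{j+1}$. By the prime ideal theorem $\#P_j\ll 2^j$, and the sum of $1/N\varpi$ over all $\varpi$ diverges. To $\varpi$ we attach the direction
\[
v_\varpi=N\varpi/\varpi\in\cO.
\]
For $M>0$ we put
\[
\Theta_\varpi=\{\theta\in\widehat{\cO}\mid \|\theta(v_\varpi)\|\leq M/H\}.
\]
Finally let $g_j$ be the function which agrees with $g$ on the ball $|\beta|\leq 2c\,2^{-j/d}H$ and vanishes elsewhere. For fixed $j$ and large $H$ this ball contains $O(2^{-j}H^d)$ elements of $\cO$.

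The next lemma expresses that the directions $v_\varpi$ are in sufficiently general position.

\begin{lemma}
\label{lemma:directions}
For fixed $j$ and $M$ we have
\[
\limsup_{H\to\infty}\;H^{-d}\sum_{\varpi\in P_j}\int_{\Theta_\varpi}|\widehat{g}_j(\theta)|^2\,d\theta\;\ll\;2^{-j/d}.
\]
\end{lemma}

{\em Proof.} Let $P(\theta)$ be the set of $\varpi\in P_j$ with $\theta\in\Theta_\varpi$. We have to estimate the integral of $\#P(\theta)\,|\widehat{g}_j(\theta)|^2$ over $\widehat{\cO}$. We distinguish two cases.

Suppose first that the $v_\varpi$ with $\varpi\in P(\theta)$ do not span $K$ over $\Q$. Then they are annihilated by a nonzero linear form $\ell:K\to\Q$. In coordinates with respect to a fixed basis of $\cO$, the function $x\mapsto N_{K/\Q}(x)\,\ell(x^{-1})$ is a nonzero form of degree $d-1$. It vanishes on $P(\theta)$, and the elements of $P_j$ have coordinates $O(2^{j/d})$. A nonzero polynomial of degree $d-1$ in $d$ variables has $O(B^{d-1})$ integral zeros with coordinates bounded by $B\geq 1$, uniformly in its coefficients. Hence $\#P(\theta)\ll 2^{j(1-1/d)}$. By Parseval's formula these $\theta$ contribute
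\[
\ll 2^{j(1-1/d)}\cdot 2^{-j}H^d=2^{-j/d}H^d.
\]

In the second case $\|\theta(v_i)\|\leq M/H$ for some basis $v_1,\ldots,v_d$ of $K$ chosen among the $v_\varpi$. There are finitely many such bases, and we fix one. Let $\xi$ be the linear form on $K_{\R}$ such that $\xi(v_i)/H$ is a representative of $\theta(v_i)$ of least absolute value. Then $|\xi(v_i)|\leq M$, so $\xi$ lies in a compact set independent of $H$. Moreover $\theta_0=\theta-\xi/H$ vanishes on the subgroup $\sum\Z v_i$, which has finite index in $\cO$. Thus $\theta_0$ is one of finitely many torsion points. It follows that these $\theta$ form a set of measure $O_{j,M}(H^{-d})$. On this set $\widehat{g}_j=o(H^d)$ uniformly, by Corollary \ref{coro:major}. Its contribution is therefore $o(H^d)$. \eop

We can now show that $g$ is almost orthogonal to every function which varies slowly in the direction of $1$. Nothing is required of the function in the other directions.

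\begin{proposition}
\label{proposition:lines}
For each $H$ let $F:\cO\to[-1,1]$ be a function supported on $|\gamma|\leq 2H$ such that $|F(\gamma+1)-F(\gamma)|\leq 2/H$ for all $\gamma$. Then
\[
\sum_{\gamma\in\cO}g(\gamma)F(\gamma)=o(H^d).
\]
\end{proposition}

{\em Proof.} Fix a large integer $J$. Put $P=\bigcup_{j=0}^{J}P_j$ and $L=\sum_{\varpi\in P}1/N\varpi$, and let $\nu(\gamma)$ be the number of elements of $P$ dividing $\gamma$. On the ball $|\gamma|\leq 2H$, divisibility by the different $\varpi\in P$ defines asymptotically independent events of probability $1/N\varpi$. Hence the mean of $(\nu-L)^2$ over this ball is at most $L+o(1)$. For large $H$ we have $g(\varpi\beta)=g(\beta)$ for all $\varpi\in P$ and $\beta\in\cO$. Writing $F_\varpi(\beta)=F(\varpi\beta)$, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eqn:turan}
\sum_\gamma g(\gamma)F(\gamma)=\frac{1}{L}\sum_{j=0}^{J}\sum_{\varpi\in P_j}\sum_\beta g_j(\beta)F_\varpi(\beta)+O\big(L^{-1/2}H^d\big).
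\end{equation}
Here we could replace $g$ by $g_j$ because, for $\varpi\in P_j$, the function $F_\varpi$ is supported on the ball $|\beta|\leq 2c\,2^{-j/d}H$. For the same reason
\begin{equation}
\label{eqn:ltwo}
\sum_{\varpi\in P_j}\sum_\beta F_\varpi(\beta)^2\ll \#P_j\cdot 2^{-j}H^d\ll H^d.
\end{equation}

The function $F_\varpi$ varies slowly in the direction $v_\varpi$. Indeed
\[
|F_\varpi(\beta+v_\varpi)-F_\varpi(\beta)|=|F(\varpi\beta+N\varpi)-F(\varpi\beta)|\leq 2N\varpi/H,
\]
and the left hand side vanishes for all but $O(H^d)$ values of $\beta$. By Parseval's formula
\[
\int_{\widehat{\cO}}|1-e(\theta(v_\varpi))|^2\,|\widehat{F}_\varpi(\theta)|^2\,d\theta\ll_j H^{d-2}.
\]
Since $|1-e(t)|\geq 4\|t\|$, the integral of $|\widehat{F}_\varpi|^2$ over the complement of $\Theta_\varpi$ is $O_j(M^{-2}H^d)$. Applying Parseval's formula once more, we obtain
\[
\Big|\sum_\beta g_j(\beta)F_\varpi(\beta)\Big|\leq
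\Big(\int_{\Theta_\varpi}|\widehat{g}_j|^2\Big)^{1/2}\Big(\sum_\beta F_\varpi(\beta)^2\Big)^{1/2}+O_j(M^{-1}H^d).
\]
We sum over $\varpi\in P_j$ and use the Cauchy--Schwarz inequality, (\ref{eqn:ltwo}) and Lemma \ref{lemma:directions}. Letting first $H$ and then $M$ tend to infinity, we find
\[
\limsup_{H\to\infty}\;H^{-d}\sum_{\varpi\in P_j}\Big|\sum_\beta g_j(\beta)F_\varpi(\beta)\Big|\ll 2^{-j/(2d)}.
\]
The right hand side is summable over $j$. Therefore (\ref{eqn:turan}) yields
\[
\limsup_{H\to\infty}\;H^{-d}\Big|\sum_\gamma g(\gamma)F(\gamma)\Big|\ll L^{-1}+L^{-1/2}.
\]
Since $L$ tends to infinity with $J$, the proof is complete. \eop

This leads to the first of our main results. Note that the number of $\alpha\in\cO$ with $|\alpha|\leq H$ is asymptotic to a positive multiple of $H^d$.

\begin{theorem}
\label{theorem:field}
Let $K$ be a number field of degree $d\geq 2$ and let $\epsilon>0$. All but $o(H^d)$ of the $\alpha\in\cO-\Z$ with $|\alpha|\leq H$ satisfy
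\[
|r(\alpha,H)-\rho(d)H|\leq\epsilon H.
\]
In particular the $\alpha\in\cO-\Z$ for which $\alpha+1,\alpha+2,\ldots$ are multiplicatively independent have density zero in $\cO$.
\end{theorem}

{\em Proof.} For $|\alpha|\leq H$ let $s(\alpha)\in\{0,\pm1\}$ be the sign of $\sum_{n=1}^Hg(\alpha+n)$, and put $s(\alpha)=0$ for $|\alpha|>H$. The function
\[
F(\gamma)=\frac{1}{H}\sum_{n=1}^H s(\gamma-n)
\]
satisfies the hypotheses of Proposition \ref{proposition:lines}. Hence
\[
\sum_{|\alpha|\leq H}\Big|\sum_{n=1}^H g(\alpha+n)\Big|=H\sum_\gamma g(\gamma)F(\gamma)=o(H^{d+1}).
\]
For $\alpha\notin\Z$ the inner sum on the left is $\Psi(\alpha,H)-\rho(d)H$. The first assertion now follows from Lemma \ref{lemma:rank}, and the second from $\rho(d)>0$. \eop

\section{Varying the constant term}
\label{sec:constant}

In this section we fix an integer $d\geq 2$ and allow the number field to vary. We need Weyl's inequality in the following form, which is a consequence of (\cite{GT}, Proposition 4.3).

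\begin{lemma}
\label{lemma:weyl}
For every $\delta>0$ there is a number $Q=Q(d,\delta)$ with the following property. If $P(x)=\theta x^d+\cdots$ is a real polynomial of degree $\leq d$ and $|\sum_{n=1}^He(P(n))|\geq\delta H$, then $\|q\theta\|\leq QH^{-d}$ for some positive integer $q\leq Q$.
\end{lemma}

\begin{theorem}
\label{theorem:constant}
Let $C,\epsilon>0$ and let $f=x^d+a_1x^{d-1}+\cdots+a_{d-1}x\in\Z[x]$ with $|a_i|\leq CH^i$. The number of integers $c$ with $|c|\leq CH^d$ such that $f+c$ is irreducible and has a root $\alpha$ with
\[
|r(\alpha,H)-\rho(d)H|>\epsilon H
\]
is $o(H^d)$, uniformly in $f$.
\end{theorem}

{\em Proof.} We apply section \ref{sec:smooth} to the field $\Q$, with $u=d$, $y=H$ and $T=H^d$. Put $R=1+dC$. Let $g_0$ agree with $g$ on $[-RH^d,RH^d]$ and vanish elsewhere, and set
\[
E(c)=\sum_{n=1}^H g_0(f(-n)+c),\qquad W(\theta)=\sum_{n=1}^H e(\theta f(-n)).
\]
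Suppose that $|c|\leq CH^d$ and that $f+c$ is irreducible with root $\alpha$. For $1\leq n\leq H$ we have $N(\alpha+n)=|f(-n)+c|\leq RH^d$, so that $E(c)=\Psi(\alpha,H)-\rho(d)H$. In view of Lemma \ref{lemma:rank} it suffices to prove that
\begin{equation}
\label{eqn:variance}
\sum_{c\in\Z}E(c)^2=\int_0^1|\widehat{g}_0(\theta)|^2\,|W(\theta)|^2\,d\theta
\end{equation}
is $o(H^{d+2})$ uniformly in $f$.

Fix $\delta>0$. By Parseval's formula the $\theta$ with $|W(\theta)|<\delta H$ contribute $O(\delta^2H^{d+2})$ to (\ref{eqn:variance}). By Lemma \ref{lemma:weyl} every other $\theta$ has the form $a/q+\xi H^{-d}$ with $q\leq Q$ and $|\xi|\leq Q$. The numbers of this form make up a set of measure $O_\delta(H^{-d})$ which does not depend on $f$. On this set $\widehat{g}_0=o(H^d)$ by Corollary \ref{coro:major}, so its contribution is $o(H^{d+2})$. As $\delta$ is arbitrary, the theorem follows. \eop

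\begin{coro}
\label{coro:degree}
Let $\epsilon>0$. The inequality $|r(\alpha,H)-\rho(d)H|\leq\epsilon H$ holds for a proportion tending to $1$ of\\
(a) the algebraic integers $\alpha$ of degree $d$ all of whose conjugates have absolute value $\leq H$;\\
(b) the radicals $\alpha=c^{1/d}$ with $c\in\Z$ and $1\leq c\leq H^d$.
\end{coro}

{\em Proof.} (a) The coefficients of the minimal polynomial $x^d+a_1x^{d-1}+\cdots+a_d$ of such an $\alpha$ satisfy $|a_i|\leq 2^dH^i$. By Theorem \ref{theorem:constant} there are $o(H^{d(d+1)/2})$ exceptions. Conversely, if $|a_i|\leq(H/2)^i$ for all $i$, then all roots have absolute value $\leq H$. A positive proportion of these polynomials are Eisenstein at $2$. Hence the total number of $\alpha$ is $\gg H^{d(d+1)/2}$.

(b) Take $f=x^d$. For $c>0$ the polynomial $x^d-c$ is irreducible unless $c$ is a perfect power, and there are $O(H^{d/2})$ perfect powers up to $H^d$. \eop

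\section{Rational shifts of quartic numbers}
\label{sec:quartic}

We now turn to an individual algebraic number. Let $A_H$ be the set of rational numbers $a/b$ with $|a|\leq H$ and $1\leq b\leq H$.

\begin{theorem}
\label{theorem:quartic}
Let $\alpha$ be an irrational algebraic number of degree at most $4$. Then for all large $H$
\[
r(\alpha,A_H)\gg_\alpha\frac{H^2}{\log H}.
\]
In particular the numbers $\alpha+t$, $t\in\Q$, are multiplicatively dependent.
\end{theorem}

We first set up some notation. Let $K=\Q(\alpha)$ and choose a positive integer $q$ with $q\alpha\in\cO$. Put $X=H^2$ and assume $H\geq q$. For $v=(a,b)\in\Z^2$ let
\[
\gamma(v)=q\,(a+b\alpha)\in\cO,\qquad |v|=\max(|a|,|b|).
\]
Since $[K:\Q]\leq 4$, there is a constant $C_1=C_1(\alpha)\geq 1$ such that
\begin{equation}
\label{eqn:norm}
0<N\gamma(v)\leq \tfrac{1}{2}\,C_1X^2\qquad\mbox{for } 0<|v|\leq H.
\end{equation}
Let $S(z)$ be the set of primes of $K$ which have norm $\leq z$ or lie over a rational prime $\leq H$. If $|v|\leq H$, $b\neq 0$ and all prime factors of $\gamma(v)$ have norm $\leq z$, then $\alpha+a/b=\gamma(v)/(qb)$ is an $S(z)$-unit. By the prime ideal theorem there is a constant $C_2=C_2(\alpha)$ with
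\begin{equation}
\label{eqn:ctwo}
\#S(C_1X)+4\leq C_2\,X/\log X
\end{equation}
for large $H$.

The rational primes which split completely in $K$ have a natural density $\delta>0$, by the prime ideal theorem for the Galois closure of $K$. Above each of them we fix one prime ideal. Let $0<\eta<1/10$. Let $\cM$ be the set of integers $m=p_0p_1p_2$, with $p_0,p_1,p_2$ completely split primes, such that
\[
X^{\eta}<p_0\leq X^{1/10},\qquad X^{1/4}<p_1\leq X^{1/3},\qquad X/2<m\leq X.
\]
These conditions imply $X^{17/30}/2<p_2\leq X^{3/4}$. Thus for large $X$ the three primes lie in disjoint ranges, and all of them lie in $(X^\eta,X^{3/4}]$. Given $p_0$ and $p_1$, there are at least $\delta X/(3p_0p_1\log X)$ choices for $p_2$. Summing over $p_0$ and $p_1$ gives
\[
\#\cM\geq\Big(\frac{\delta^3}{3}\,\log\frac{4}{3}\,\log\frac{1}{10\eta}+o(1)\Big)\frac{X}{\log X}.
\]
The constant $C_2$ does not depend on $\eta$. We may therefore fix $\eta=\eta(\alpha)$ so small that, for large $H$,
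\begin{equation}
\label{eqn:many}
\#\cM\geq 4C_2\,X/\log X.
\end{equation}

For a divisor $m$ of an element of $\cM$, let $\fa_m$ be the product of the chosen prime ideals above the prime factors of $m$. Then $N\fa_m=m$. For $m\in\cM$ the lattice
\[
\Lambda_m=\{v\in\Z^2\mid\gamma(v)\in\fa_m\}
\]
has index at most $m<(H+1)^2$. By the pigeonhole principle it contains a nonzero vector with $|v|\leq H$. We choose a nonzero vector $v_m\in\Lambda_m$ with $|v_m|$ minimal.

\begin{lemma}
\label{lemma:primitive}
The vector $v_m$ is primitive for all but $O_\alpha(X^{1-\eta})$ elements $m\in\cM$.
\end{lemma}

{\em Proof.} Suppose that $v_m=kv$ with $k>1$ and $v\in\Z^2$, and put $s=\gcd(k,m)$. If $s=1$ then $v\in\Lambda_m$, contrary to the choice of $v_m$. Hence $X^\eta<s\leq H$ and $0<|v|\leq H/s$. The number of such pairs $(s,v)$ is
\[
\ll\sum_{s>X^\eta}H^2/s^2\ll X^{1-\eta}.
\]
As $m$ is squarefree, $m/s$ is prime to $k$. Therefore $\fa_{m/s}$ divides $\gamma(v)$ and $m/s$ divides $N\gamma(v)$. By (\ref{eqn:norm}) the integer $N\gamma(v)$ has only $O_\alpha(1)$ prime factors greater than $X^\eta$. So each pair $(s,v)$ arises from $O_\alpha(1)$ values of $m$. \eop

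{\em Proof of Theorem \ref{theorem:quartic}.} Let $\cM'$ be the set of $m\in\cM$ for which $v_m=(a,b)$ is primitive. By (\ref{eqn:many}) and Lemma \ref{lemma:primitive} we have $\#\cM'\geq 3C_2X/\log X$ for large $H$. For $m\in\cM'$ we have $b\neq 0$, since $\gamma(\pm1,0)=\pm q$ does not lie in $\fa_m$ when $X$ is large. Put $t_m=a/b\in A_H$. Note that $t_m$ determines $\pm v_m$, and hence the ideal generated by $\gamma(v_m)$. By (\ref{eqn:norm}) this ideal factors as
\begin{equation}
\label{eqn:cofactor}
(\gamma(v_m))=\fa_m\fb_m,\qquad N\fb_m\leq C_1X.
\end{equation}
In particular $\alpha+t_m$ is an $S(C_1X)$-unit. Let $\cM_1$ be the set of $m\in\cM'$ such that $\fb_m$ has a prime factor of norm $>X^{1-\eta/2}$, and let $\cM_2=\cM'-\cM_1$.

We claim that $m\mapsto t_m$ is injective on $\cM_1$. Indeed, for $m\in\cM_1$ we have $\fb_m=\fq\fc$ with $\fq$ prime, $N\fq>X^{1-\eta/2}>X^{3/4}$ and $N\fc\leq C_1X^{\eta/2}<X^\eta$. So the prime factors of $\fa_m$ are exactly those prime factors of $\gamma(v_m)$ whose norm lies in $(X^\eta,X^{3/4}]$. Thus $t_m$ determines $m$. If $\#\cM_1\geq 2C_2X/\log X$, then (\ref{eqn:sunits}) and (\ref{eqn:ctwo}) give $r(\alpha,A_H)\geq C_2X/\log X$, as required.

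Otherwise $\#\cM_2\geq C_2X/\log X$. The fibres of $m\mapsto t_m$ have $O_\alpha(1)$ elements, because $m$ is a squarefree divisor of $N\gamma(v_m)$ composed of primes $>X^\eta$. Hence the numbers $\alpha+t_m$ with $m\in\cM_2$ take $\gg_\alpha X/\log X$ distinct values. All of them are $S(X^{1-\eta/2})$-units, and $\#S(X^{1-\eta/2})=O(X^{1-\eta/2})$. Again (\ref{eqn:sunits}) gives $r(\alpha,A_H)\gg_\alpha X/\log X$. \eop

\begin{coro}
\label{coro:quartic}
For every quartic number $\alpha$ there are integers $k\geq 1$ and $l$ such that, with $\beta=k\alpha+l$, the numbers $\beta+1,\beta+2,\ldots$ are multiplicatively dependent.
\end{coro}

{\em Proof.} For large $H$ we have $r(\alpha,A_H)\geq 2$. Hence there is a nontrivial relation $\prod_t(\alpha+t)^{m_t}=1$ with $\sum_t m_t=0$. If $k$ is a common denominator of the $t$ which occur, then $\prod_t(k\alpha+kt)^{m_t}=1$. Take for $l$ any integer smaller than all the $kt$. \eop

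\begin{remark}
\label{remark:five}
{\rm The bound on the degree is essential in (\ref{eqn:cofactor}). For $\alpha$ of degree $d$ one only gets $N\fb_m\ll X^{d/2-1}$. For $d\geq 5$ there are far more primes of this size than elements of $A_H$, and the argument gives no relation.}
\end{remark}

\section{Appendix}

We include proofs of the two standard estimates used in section \ref{sec:smooth}. Here $K$ is a number field of degree $d\geq 1$.

\subsection{Points of an ideal in a convex body}

\begin{lemma}
\label{lemma:lattice}
Let $\Omega\subset K_{\R}$ be a bounded convex set and $q$ a positive integer. The following estimates hold uniformly in the nonzero ideal $\fa\subseteq\cO$, in $x\in K_{\R}$ and in $T>0$.\\
(a) If $T^d\geq N\fa$, then
\[
\#\big((x+q\fa)\cap T\Omega\big)=\frac{{\rm vol}(\Omega)}{q^d}\,\frac{T^d}{N\fa}+O\Big(\Big(\frac{T^d}{N\fa}\Big)^{1-1/d}\Big).
\]
(b) The number of nonzero elements of $\fa\cap T\Omega$ is $O(T^d/N\fa)$.
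\end{lemma}

{\em Proof.} Put $\lambda=(N\fa)^{1/d}$. A nonzero $\gamma\in\fa$ has $N\gamma\geq N\fa$, hence $|\gamma|\geq\lambda$. By Minkowski's second theorem all successive minima of $\fa$ are then $O(\lambda)$. So $q\fa$ has a fundamental parallelepiped of diameter $O(\lambda)$. The error in (a) is at most the number of translates of this parallelepiped by points of $x+q\fa$ which meet the boundary of $T\Omega$. These translates lie within distance $O(\lambda)$ of the boundary. By convexity this region has volume $O(T^{d-1}\lambda)$, which proves (a).

In (b) there is nothing to count unless $T\gg\lambda$. In that case the bound holds because distinct points of $\fa$ are at distance at least $\lambda$ from each other. \eop

\subsection{Sums over products of large primes}

For $v\geq 0$ put $I_0(v)=1$ and, for $j\geq 1$,
\[
I_j(v)=\int_{\substack{t_1,\ldots,t_j\geq 1\\ t_1+\cdots+t_j\leq v}}\frac{dt_1\cdots dt_j}{t_1\cdots t_j}.
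\]
Then $I_j(v)=0$ for $j>v$, and the functions
\[
\rho_{\pm}(v)=\sum_{j\geq 0}\frac{(\pm1)^j}{j!}\,I_j(v)
\]
are continuous. Recall that $\cD_y$ is the set of squarefree products of $y$-large primes. We write $\omega(\fd)$ for the number of prime factors of $\fd$.

\begin{lemma}
\label{lemma:mertens}
We have $\rho_-=\rho$, and for every $v\geq 0$
\[
\lim_{y\to\infty}\sum_{\fd\in\cD_y,\;N\fd\leq y^v}\frac{(\pm1)^{\omega(\fd)}}{N\fd}=\rho_\pm(v).
\]
\end{lemma}

{\em Proof.} The derivative $I_j'(v)$ is an integral over the hyperplane $t_1+\cdots+t_j=v$. Multiplying the integrand by $t_1+\cdots+t_j$ shows that $vI_j'(v)=jI_{j-1}(v-1)$ for $v>1$. Hence $v\rho_-'(v)=-\rho_-(v-1)$. Since $\rho_-=1$ on $[0,1]$, we get $\rho_-=\rho$.

Let $\mu_y$ be the measure which gives mass $1/N\fp$ to the point $\log N\fp/\log y$ for each $y$-large prime $\fp$. A prime of norm $>y$ which is not $y$-large has residue degree at least $2$, and the sum of $1/N\fp$ over these primes is $o(1)$. By the prime ideal theorem, $\mu_y$ therefore converges weakly on bounded intervals to the measure $dt/t$ on $[1,\infty)$.

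Now fix $j\geq 1$. The sum of $1/N\fd$ over the $\fd\in\cD_y$ with $\omega(\fd)=j$ and $N\fd\leq y^v$ is $1/j!$ times the $\mu_y^{\otimes j}$-measure of the region $t_1+\cdots+t_j\leq v$, apart from tuples with a repeated prime. Those tuples contribute $O(\sum_{N\fp>y}(N\fp)^{-2})=o(1)$. The boundary of the region is a null set for the limiting measure, so the sum tends to $I_j(v)/j!$. Only the finitely many $j\leq v$ occur, and the lemma follows. \eop

\end{document}
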